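\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\Hone{\mathbb{H}}
\def\In{\mathrm{In}}
\def\Out{\mathrm{Out}}
\def\Ci{\mathrm{Ci}}
\def\Cr{\mathrm{Cr}}
\def\SLE{\mathrm{SLE}}
\def\cC{\mathcal{C}}
\def\cA{\mathcal{A}}
\def\eps{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Sharp asymptotics for the lowest crossing\\ in 2D critical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider critical site percolation on the triangular lattice in a half-plane,
a boundary segment $AB$ of length $n$, and the lowest occupied path $R$ that
passes over $AB$. Van den Berg and J\'arai showed that $R$ comes within
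distance $m$ of $AB$ with probability of order $1/\log(n/m)$. We prove that
the reciprocal of this probability equals
\[ \frac{5\sqrt3}{4\pi}\Big(\log\frac nm+\frac{12}{25}\log\log\frac nm\Big)+O(1), \]
uniformly in $1\le m\le n/2$. We also show that the number of sites common to
$R$ and $AB$, given that it is not zero, is asymptotically exponential.
\end{abstract}

\section{Introduction}

In critical planar percolation, the lowest crossing over a long boundary
segment only just fails to touch it. The expected number of contacts stays
bounded, while the probability of any contact tends to zero logarithmically.
The order of this probability was found by van den Berg and
J\'arai~\cite{BJ}. Here we find its asymptotic value and the first correction.

\subsection{Statement of the main result}

We keep the setting of~\cite{BJ}. The triangular lattice has edges of length
$1$ and contains the integer points of the horizontal axis $e$. Let $\Hone$ be
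the set of sites on or above $e$. Sites are independently occupied or vacant,
each with probability $1/2$, and we write $\P$ and $\E$ for probability and
expectation. Paths are self-avoiding. Put $A=0$ and $B=n$, and let $\ell$ and
$r$ be the sets of sites of $e$ to the left of $A$ and to the right of $B$.
Almost surely some occupied path in $\Hone$ leads from $\ell$ to $r$, and among
these paths there is a lowest one, $R$. Its sites on $AB$ are the
\emph{contact points}. Theorem~1 of~\cite{BJ} states that
\begin{equation}\label{eq:BJ}
 \P(\text{$R$ has distance $<m$ from $AB$})\asymp(\log(n/m))^{-1},
 \qquad 1\le m\le n/2,
\end{equation}
where $\asymp$ means that the ratio lies between two positive constants.
We sharpen this as follows.

\begin{theorem}\label{thm:main}
Uniformly in $1\le m\le n/2$,
\[ \frac1{\P(\text{\rm $R$ has distance $<m$ from $AB$})}
 =\frac{5\sqrt3}{4\pi}\Big(\log\frac nm+\frac{12}{25}\log\log\frac nm\Big)+O(1). \]
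\end{theorem}

The case $m=1$ gives the first part of the next statement.

\begin{corollary}\label{cor}
Let $X_n$ be the number of contact points. As $n\to\infty$,
\begin{itemize}
\item[(i)] $\P(X_n\ge1)\sim4\pi/(5\sqrt3\,\log n)$;
\item[(ii)] given $X_n\ge1$, the variable $X_n/(\E X_n\cdot\log n)$ converges
in law to an exponential variable with mean $5\sqrt3/(4\pi)$.
\end{itemize}
\end{corollary}

\noindent\emph{Remarks.}
(i) We know of no earlier improvement of~\eqref{eq:BJ}. For
$\SLE_\kappa(\rho)$ at the threshold $\rho=\kappa/2-2$, Wang and Wu~\cite{WW},
extending work of Schramm and Zhou~\cite{SZ}, obtained logarithmic estimates
for coming close to the boundary, also up to constant factors. Du, Gao, Li and
Zhuang~\cite{DGLZ} proved sharp asymptotics for arm probabilities. These concern
a single point of the boundary, whereas Theorem~\ref{thm:main} depends on the
correlations among contact points at all scales. Corollary~\ref{cor} refines
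the moment bounds of~\cite[Proposition~4]{BJ}. It is analogous to the theorems
of Kolmogorov and Yaglom on critical branching processes.

\smallskip\noindent
(ii) Doubling $m$ changes the right-hand side of the theorem by $O(1)$. So it
does not matter whether distance is Euclidean or measured in the graph. By
uniformity, the formula also holds for the scaling limit of $R$, the boundary
of a stopped $\SLE_6$ hull, whose distance from $AB$ was discussed
in~\cite{BJ}.

\smallskip\noindent
(iii) We treat only the triangular lattice. Conformal invariance for bond
percolation on the square lattice has been announced in~\cite{OAI}, but our
proof also uses an exact colour switching identity and a rate of convergence.

\subsection{Notation, definitions and key ingredients}

The letters $C,C_1,\dots$ and $\alpha$ denote positive constants. The values of
$C$ and $\alpha$ may change between occurrences. Radii are rounded to integers
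where necessary. For $v\in e$ let $H_s(v)=\{u\in\Hone:|u-v|<s\}$, where
$|\cdot|$ is graph distance, and put $H_s=H_s(0)$. We write $\partial H_s$ and
$\bar\partial H_s$ for the sites at distance $s-1$ and $s$ from $0$.

Besides the Russo--Seymour--Welsh (RSW) estimates and the FKG and Reimer
inequalities, we use~\eqref{eq:BJ} and the following known results.
\begin{itemize}
\item[(K1)] The probability of two disjoint occupied crossings of
$H_t\setminus H_s$ is $\asymp s/t$~\cite[Lemma~3]{BJ}. The probability of five
disjoint crossings of a full annulus with radii $s<t$, three occupied and two
vacant, is $O((s/t)^2)$~\cite{KSZ,Nolin}.
\item[(K2)] If lattice domains with marked boundary points converge in the
Carath\'eodory sense, then crossing probabilities converge to Cardy's formula.
The exploration path converges to $\SLE_6$, jointly with its hitting points of
the marked arcs~\cite{Smirnov,CN,KS}.
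\item[(K3)] Fix a triangle, two boundary points, and a small neighbourhood of
the second point. The exploration path of mesh $\eta$ between these points can
be coupled with $\SLE_6$ so that, outside an event of probability
$O(\eta^\alpha)$, the two curves are at uniform distance $O(\eta^\alpha)$,
modulo parametrization, until they reach that neighbourhood. This is due to
Binder and Richards~\cite{BR}; see also~\cite[Section~2.8]{DGLZ}.
\end{itemize}
The facts we need about conformal restriction are recalled in
Subsection~\ref{sec:const}.

A \emph{pair} is a set $\{w,w'\}$ of one or two sites. It is \emph{joined} to
two distinct sites $z,z'$ if there are occupied paths from $w$ and $w'$, one to
$z$ and one to $z'$, that are disjoint except for their first site when
$w=w'$. A \emph{target} is a family of two-element pairs. Unless stated
otherwise, the target consists of the pairs with one site in $\ell$ and one in
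$r$. A \emph{source} is a finite family of pairs. It is joined to the target if
one of its pairs is joined to a pair of the target.

A \emph{source event} in a set $H$ states that each of finitely many given
sources in $H$ is joined to the target. A \emph{local event} in $H$ is
determined by which of finitely many pairs in $H$ are joined to the target. We
use the same symbol for such an event whatever the target. The main examples
are
\[ Q_v=\{\{v,v+1\}\text{ is joined}\},\qquad
   V_m(v)=\{\text{some site of $H_m(v)$ is joined}\}. \]
If $H_m(v)\cap e\subset AB$, then $V_m(v)$ is the event that $R$ visits
$H_m(v)$. Likewise $Q_v$ is the event that $R$ uses the edge $\{v,v+1\}$.

The first lemma says that, near a place where $R$ approaches $e$, the rest of
the configuration is felt only through a scalar factor.

\begin{lemma}\label{lem:dec}
There is a measure $\mu$ on local events, invariant under horizontal
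translations and left-right reflection, with $\mu(Q_0)=1$ and
$\mu(V_m(0))\asymp m$, that has the following property. Let $s\ge2$ and
$t\ge C_1s$, and let the target lie outside $H_t(v)$. Let $D$ be a source event
and $F\subset D$ a local event, both in $H_s(v)$. Let $D'$ and $F'\subset D'$
be such events in the complement of $H_t(v)$, or let both be the sure event.
Then
\[ \P(F\cap F')=\mu(F)\,\P(Q_v\cap F')
   +O\big((s/t)^\alpha\mu(D)\,\P(Q_v\cap D')\big). \]
This remains true if some sites outside $H_t(v)$ are declared vacant. If $D'$
is a source event, it also holds with $\mu$ in place of $\P$.
\end{lemma}

Suppose that $F_i\subset D_i$ are events as above in $H_s(v_i)$, $1\le i\le k$,
where the $v_i$ are at distance at least $2t$ from each other and from the
target. Applying the lemma $k$ times gives
\begin{equation}\label{eq:prod}
 \P\Big(\bigcap_iF_i\Big)=\P\Big(\bigcap_iQ_{v_i}\Big)
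 \Big(\prod_i\mu(F_i)+O\Big((s/t)^\alpha\prod_i\mu(D_i)\Big)\Big),
\end{equation}
and the same for $\mu$. For $v_1<\dots<v_k$ with gaps $s_i=v_{i+1}-v_i$, define
\[ G(s_1,\dots,s_{k-1})=\mu(Q_{v_1}\cap\dots\cap Q_{v_k}). \]

\begin{lemma}\label{lem:bounds}
\begin{itemize}
\item[(i)] We have $\sum_{0\le v<n}\P(Q_v)=1-O(n^{-\alpha})$, and
$\P(Q_v)\asymp1/n$ for $n/4\le v\le3n/4$.
\item[(ii)] Let $0\le v_1<\dots<v_k\le n$, and put $s_0=v_1+1$ and
$s_k=n+1-v_k$. Then, with $C$ depending on $k$,
\[ \P\Big(\bigcap_iQ_{v_i}\Big)\le\P\Big(\bigcap_iV_1(v_i)\Big)
 \le C\Big(\frac{\min(s_0,s_k)}n\Big)^\alpha\frac n{s_0s_1\cdots s_k}. \]
Consequently $G(s_1,\dots,s_{k-1})\le C/(s_1\cdots s_{k-1})$.
\end{itemize}
Both parts also hold in the equilateral triangle with base $AB$, if $\ell$ and
$r$ are its other two sides.
\end{lemma}

The next two propositions describe the two- and three-point functions.

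\begin{proposition}\label{prop:limit}
There are a constant $c$ and a function $h$ on $(0,\infty)$ such that
\[ t\,G(t)=c+O(t^{-\alpha}),\qquad
   st\,G(s,t)=h(s/t)+O(\min(s,t)^{-\alpha}). \]
The function $h$ is uniformly H\"older continuous in $\log x$. Moreover
$h(x)=h(1/x)$, and $h(x)=c^2+O(x^\alpha)$ for $x\le1$.
\end{proposition}

\begin{proposition}\label{prop:const}
Let $d=\int_0^\infty(h(x)-c^2)\,dx/x$. Then
\[ c=\frac{5\sqrt3}{4\pi},\qquad d=-\frac{12}{25}\,c^2. \]
\end{proposition}

Finally, fix an integer $m\ge1$. Let $Z$ be the set of integers $k$ for which
$V_m(km)$ occurs, and put
\begin{gather*}
 A_k^-(s)=\{k\in Z,\ Z\cap[k-s,k)=\emptyset\},\quad
 A_k^+(s)=\{k\in Z,\ Z\cap(k,k+s]=\emptyset\},\\
 q(s)=\mu(A_0^-(s))/m=\mu(A_0^+(s))/m.
\end{gather*}

\begin{proposition}\label{prop:q}
Uniformly in $m\ge1$ and $t\ge2$,
\[ 1/q(t)=c\log t-(d/c)\log\log t+O(1). \]
\end{proposition}

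\subsection{Outline}

Lemmas~\ref{lem:dec} and~\ref{lem:bounds} are proved in Subsections~2.1
and~2.2. Proposition~\ref{prop:limit} is deduced from (K3) in Subsection~2.3.
In Subsection~2.4 we express $c$ and $d$ through the first and mixed second
derivatives of a Brownian intersection exponent. Subsection~2.5 derives a
recursion for $q$ and solves it. In Subsection~2.6 we show that the probability
in Theorem~\ref{thm:main} is close to $q(n/m)$, and Subsection~2.7 treats the
exponential limit.

\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:dec}}

Statements of this kind go back to Kesten's construction of the incipient
infinite cluster~\cite{Kesten}; see~\cite{GPS,DGLZ} for arms of alternating
colours. Our two arms have the same colour, so Menger's theorem and FKG can
replace the usual separation of arms.

Take $v=0$. Let $\Ci(s,t)$ be the event that $H_t\setminus H_s$ contains two
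disjoint occupied half-circuits, that is, paths connecting its two boundary
pieces on $e$. Let $\Cr(s,t)$ be the event that it is crossed by two disjoint
occupied paths. By RSW, $\P(\Ci(s,t)^c)=O((s/t)^\alpha)$.

By Menger's theorem, one pair is joined to another if and only if an occupied
path between them survives the deletion of any single site. (If the first pair
is $\{w\}$, we do not delete $w$.) On $\Ci(s,t)$ one half-circuit always
survives, and paths can be rerouted along it. Hence, on $\Ci(s,t)$ and for a
target outside $H_t$:
\begin{itemize}
\item[(G1)] if a pair in $H_s$ is joined to two sites of $\partial H_t$, and
two sites of $\bar\partial H_s$ are joined to the target, then that pair is
joined to the target;
\item[(G2)] whether a pair outside $H_t$ is joined to the target does not
depend on the states of the sites in $H_s$.
\end{itemize}

Let $\In_D(t)$ be the event that $D$ occurs for the target formed by all
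two-element subsets of $\partial H_t$. It depends only on $H_t$. Let $\Out(t)$
be the event that two sites of $\bar\partial H_t$ are joined to the given
target by paths outside $H_t$. For $t\ge C_1s$, (G1) gives
\begin{gather}
 \Out(t/2)\cap\Ci(t/2,t)\cap\Cr(t/8,t)\subset\Out(t/8),\label{eq:extend}\\
 D=\Out(t/8)\cap\In_D(t/4)\quad\text{on }\Ci(t/8,t/4).\label{eq:split}
\end{gather}
Also $D\subset\Out(t/2)\cap\In_D(t/2)$. Thus, by independence, FKG and RSW,
\begin{equation}\label{eq:quasi}
 \P(D\mid\xi)\asymp\P(\Out(t/2)\mid\xi)\,\P(\In_D(t/2))
\end{equation}
uniformly in $D$, in the target, and in the configuration $\xi$ outside $H_t$.

Call the set of pairs in $H_s$ that are joined to the target the
\emph{picture}. Consider its conditional law given $\xi$, restricted to
nonempty pictures. Let $\cC_t$ be the cone of nonnegative mixtures of these
measures, over all targets and configurations outside $H_t$. The cones decrease
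as $t$ increases. By~\eqref{eq:quasi}, every $\nu\in\cC_t$ satisfies
\begin{equation}\label{eq:ratio}
 \nu(D)\asymp\nu(Q_0)\,\P(\In_D(t/2))/\P(\In_{Q_0}(t/2)).
\end{equation}
We claim that there are a constant $\eps_*\in(0,1)$ and measures $\nu_t^*$ with
$\nu_t^*(Q_0)=1$ such that
\begin{equation}\label{eq:doeblin}
 \nu-\eps_*\nu(Q_0)\,\nu_t^*\in\cC_{t/8}\qquad\text{for all }\nu\in\cC_t.
\end{equation}

Let $\zeta$ be the configuration in $H_{t/4}\setminus H_{t/8}$. Let $\varpi$ be
the picture for the target formed by the two-element subsets of
$\partial H_{t/4}$. Given $\zeta$, it is independent of $\Out(t/8)$ and of
$\Cr(t/8,t)$. On $\Ci(t/8,t/4)$, by~\eqref{eq:split}, the true picture equals
$\varpi$ if $\Out(t/8)$ occurs and is empty otherwise. By~\eqref{eq:extend} and
FKG,
\[ \P(\Out(t/8)\mid\xi,\zeta)\ge
   C^{-1}\P(\Out(t/2)\mid\xi)\,\P(\Cr(t/8,t)\mid\zeta). \]
So the law of the picture given $\xi$ is an element of $\cC_{t/8}$ plus
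$C^{-1}\P(\Out(t/2)\mid\xi)\,\tilde\nu$, where
\[ \tilde\nu=\P\big(\varpi\in\cdot\,,\ \Ci(t/8,t/4)\cap\Cr(t/8,t)\big)
   \in\cC_{t/8}. \]
By FKG, $\tilde\nu(Q_0)\ge C^{-1}\P(\In_{Q_0}(t/2))$. In view
of~\eqref{eq:quasi}, this proves~\eqref{eq:doeblin} with
$\nu_t^*=\tilde\nu/\tilde\nu(Q_0)$.

Now take $\nu,\nu'\in\cC_t$ with $\nu(Q_0)=\nu'(Q_0)=1$. Apply~\eqref{eq:doeblin}
to both measures $j$ times, where $t/8^j\asymp C_1s$. This writes $\nu-\nu'$ as
a difference of two elements of $\cC_{t/8^j}$, each giving mass $(1-\eps_*)^j$
to $Q_0$. By~\eqref{eq:ratio} at radius $t/8^j$,
\[ |\nu(F)-\nu'(F)|\le C(1-\eps_*)^j\nu(D)\le C(s/t)^\alpha\nu(D). \]
Hence the normalized elements of $\cC_t$ have a common limit $\mu$ as
$t\to\infty$, and
\begin{equation}\label{eq:mix}
 \P(F\mid\xi)=\P(Q_0\mid\xi)\big(\mu(F)+O((s/t)^\alpha\mu(D))\big).
\end{equation}

By uniqueness of the limit, $\mu$ is invariant under the reflection that
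exchanges $0$ and $1$, and a translation multiplies it by a constant. Thus
$\mu(Q_1)=\mu(Q_{-1})$ and $\mu(Q_1)\mu(Q_{-1})=1$, so that constant is $1$.
From~\eqref{eq:ratio} and (K1) we get $\mu(V_m(0))\asymp m$.

It remains to include $F'$. Put $t'=\sqrt{st}$. Let $\tilde F'$ and $\tilde D'$
be the events that $F'$ and $D'$ occur once all sites of $H_{t'}$ are made
occupied. By (G2) they agree with $F'$ and $D'$ on $\Ci(t',t)$. By FKG,
\[ \P(D\cap\tilde D'\cap\Ci(t',t)^c)\le C(s/t)^\alpha\,\P(D\cap\tilde D'), \]
and the same holds with $Q_0$ in place of $D$. Since $\tilde F'$ and
$\tilde D'$ depend only on sites outside $H_{t'}$, the lemma follows
from~\eqref{eq:mix} at radius $t'$. For the version with $\mu$, divide by
$\P(Q_0)$ and move the target to infinity. \qed

\subsection{Proof of Lemma~\ref{lem:bounds}}

\emph{Proof of (i).} We use the colour switching argument of~\cite{BJ}.
Condition on the lowest occupied path from $\ell$ to $v$ and on the sites below
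it, and reverse all other states. This gives
\begin{equation}\label{eq:switch}
 \P(Q_v)=\P\left(\begin{array}{l}\text{there is an occupied path from $v$ to
 $\ell$}\\ \text{and a vacant path from $v+1$ to $r$}\end{array}\right).
\end{equation}
By planarity the events on the right are disjoint for different $v$. These
facts hold in any lattice quadrilateral with bottom side on $e$ and with
$\ell,r$ as its left and right sides.

In the half-plane or the triangle, let $v$ be the rightmost site of $AB$ with
an occupied path to $\ell$. By RSW it exists and differs from $B$ with
probability $1-O(n^{-\alpha})$. By duality, $v+1$ then has a vacant path to
$r$. This proves the first assertion. The second follows from~\eqref{eq:quasi},
(K1) and RSW.

\step{Proof of (ii).} Add the points $v_0=-1$ and $v_{k+1}=n+1$. Call a scale
$t\le\max_is_i$ regular if no $s_i$ lies in $[t/C_2,C_2t]$, where $C_2$ is
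large in terms of $k$. The regular scales form a bounded number of intervals,
and the other scales have bounded logarithmic length.

For a regular interval $(t',t'')$, split the points into groups by cutting at
the gaps larger than $t''$. Surround each group by a half-annulus with radii
$t'$ and $t''$. All these half-annuli, over all intervals, are disjoint.

Suppose that all $V_1(v_i)$ occur. The half-annulus of a group containing
neither $v_0$ nor $v_{k+1}$ has two disjoint occupied crossings. There are
$\#\{i:s_i>t''\}-1$ such groups. By (K1) and independence, these crossings
together have probability at most $C\max_is_i/(s_0\cdots s_k)$. The
half-annulus of a group containing both $v_0$ and $v_1$ has one occupied
crossing. By RSW this gives a further factor $C(s_0/n)^\alpha$, and similarly
at the other end.

For the bound on $G$, take $v_1=\lfloor n/2\rfloor$, divide by $\P(Q_{v_1})$
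and let $n\to\infty$. \qed

\subsection{Proof of Proposition~\ref{prop:limit}}

The plan of combining decoupling with (K3), applied in an enlarged domain, is
taken from~\cite{DGLZ}. Let $\Delta$ be the equilateral triangle with base
$[0,1]$ and other sides $\ell,r$. Let $R_n$ be its lowest crossing at mesh
$1/n$. For $x=(x_1,\dots,x_k)$, let $P_n(x;\eps)$ be the probability that $R_n$
visits each of $k$ half-hexagons of radius $\eps$, centred at given sites
within $O(1/n)$ of $x_1,\dots,x_k$.

\step{Step 1: comparison of two meshes.} We show that for some $a>0$, whenever
$n\le n'\le2n$, $\eps\ge n^{-a}$ and $x_i\in[3\eps,1-3\eps]$,
\begin{equation}\label{eq:meshes}
 P_n(x;\eps)\le P_{n'}(x;\eps+n^{-a})+Cn^{-a},
\end{equation}
and that the same holds with $P_n$ and $P_{n'}$ interchanged.

Run exploration paths $\gamma,\gamma'$ of the two meshes in $2\Delta$, from $0$
to the midpoint of the opposite side, with occupied sites on the left. Until
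$\gamma$ first has a site of $r$ on its left, it stays within one lattice step
of the closed region $K$ on and below $R_n$. By that time it has passed next to
every site of $R_n$. The same holds for $\gamma'$ and $R_{n'}$.

By (K3), we can couple the two paths so that they are within
$\eps_0=Cn^{-\alpha}$ of each other until both have crossed $r$, except with
probability $O(\eps_0)$. Put $\eps_1=\sqrt{\eps_0}$, and stop $\gamma'$ when it
first comes within $3\eps_0$ of $r$. At the corresponding time $\gamma$ has not
reached $r$. By RSW, except with probability $O(\eps_1^\alpha)$, there are
unexplored occupied and vacant arcs around the tip of $\gamma'$ that force it
to cross $r$ before moving a distance $\eps_1$. So, with the same probability,
$R_{n'}$ lies within $2\eps_1$ of $K$.

Let $\eps_2$ be a small positive power of $\eps_1$, and $\eps_3$ a small
positive power of $\eps_2$. Except with probability $O(n^{-\alpha})$:
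\begin{itemize}
\item[(a)] $R_n$ exists and stays at distance $2\eps_3$ from the corners;
\item[(b)] any two points of $R_n$ within $10\eps_1$ of each other bound an arc
of $R_n$ of diameter at most $\eps_3$, and any point of $R_n$ within $10\eps_1$
of $\ell$ or $r$ bounds such an arc with the endpoint of $R_n$ on that side.
\end{itemize}
Indeed, (a) follows from RSW. Suppose that (b) fails at distance at least
$\eps_2$ from $\partial\Delta$. Then an annulus with radii of order $\eps_1$
and $\eps_2$ is crossed four times by $R_n$. Since $R_n$ is lowest, the two
sectors that lie below it contain vacant crossings. Suppose instead that (a)
holds and (b) fails closer to $\partial\Delta$. Then a half-annulus with radii
of order $\eps_2$ and $\eps_3$ has two occupied crossings and a third disjoint
crossing. The third is another piece of $R_n$, or a vacant path from $R_n$ to
the base. By (K1), Reimer's inequality and a union bound, these two cases have
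total probability at most
\[ C\eps_1^{-2}(\eps_1/\eps_2)^{2+\alpha}
  +C\eps_2^{-1}(\eps_2/\eps_3)^{1+\alpha}=O(n^{-\alpha}). \]

Now follow $R_{n'}$ in steps of length $\eps_1$, and choose a point of $K$
within $2\eps_1$ of each point reached. Join these points by segments, adding
one from $\ell$ at the start and one to $r$ at the end. By (b), each piece of a
segment that leaves $K$ can be replaced by an arc of $R_n$ of diameter at most
$\eps_3$. We obtain a curve in $K$ from $\ell$ to $r$ at uniform distance at
most $2\eps_3$ from $R_{n'}$.

Choose $a$ so small that $n^{-a}$ is much larger than $\eps_3$ and than the
exceptional probabilities. If $R_{n'}$ avoids a half-hexagon of radius
$\eps+n^{-a}$, then our curve separates the corresponding one of radius $\eps$
from the apex. Every point of $R_n$ can be reached from the apex through
$\Delta\setminus K$, so $R_n$ avoids the smaller half-hexagon. This
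proves~\eqref{eq:meshes}. The argument is symmetric in the two meshes.

\step{Step 2: convergence.} Put $\beta(m)=\mu(V_m(0))$ and $b=a/20$. Since
$\beta$ is increasing and $\beta(m)\asymp m$, the pigeonhole principle gives an
$\eps\in[n^{-b},2n^{-b}]$ such that
\[ \beta(n'(\eps+n^{-a}))\le(1+Cn^{b-a})\,\beta(n'(\eps-n^{-a})). \]
Let $k\le3$. Let the $x_i$ be at distance at least $n^{-b/2}$ from the corners
and at least $n^{-3b/4}$ from each other. By~\eqref{eq:prod},
\[ P_n(x;\eps)=\beta(n\eps)^k\,\P\Big(\bigcap_iQ_{nx_i}\Big)(1+O(n^{-\alpha})), \]
and similarly for $n'$ and for the radii $\eps\pm n^{-a}$.
So~\eqref{eq:meshes} becomes
\begin{equation}\label{eq:meshes2}
 P_n(x;\eps)=P_{n'}(x;\eps)(1+O(n^{-\alpha}))+O(n^{-a}).
\end{equation}
Take $k=1$ and integrate over $x_1$. By Lemma~\ref{lem:bounds} we get
\begin{equation}\label{eq:beta}
 \beta(n\eps)/n=(1+O(n^{-\alpha}))\,\beta(n'\eps)/n'.
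\end{equation}

Write $\Gamma(t)=tG(t)$ and $\Gamma(s,t)=stG(s,t)$; both are bounded. Take
$k=2$ or $3$, $x_1=1/2$, and gaps $y_i=x_{i+1}-x_i$ in
$[n^{-3b/4},n^{-b/2}]$. By Lemma~\ref{lem:dec},
\[ P_n(x;\eps)=(1+O(n^{-\alpha}))\,\Gamma(ny)\cdot
   P_n(\tfrac12;\eps)\prod_{i<k}\frac{\beta(n\eps)}{ny_i}. \]
The factor after the dot is at least $n^{-3b}/C$. By~\eqref{eq:meshes2}
and~\eqref{eq:beta}, it is the same for $n$ and $n'$ up to a factor
$1+O(n^{-\alpha})$. Hence $\Gamma(ny)-\Gamma(n'y)=O(n^{-\alpha})$.

Given $t$, choose $n=\lceil t^{1/(1-b/2)}\rceil$. We conclude that
\[ \Gamma(t)-\Gamma(t')=O(t^{-\alpha}),\qquad
   \Gamma(s,t)-\Gamma(s',t')=O(t^{-\alpha}) \]
whenever $t^{1-b/4}\le s\le t$ and $(s',t')=\lambda(s,t)+O(1)$ for some
$\lambda\in[1,2]$. Summing over dyadic scales gives limits $c$ and $h(x)$,
$0<x\le1$, such that $\Gamma(t)=c+O(t^{-\alpha})$ and
\begin{equation}\label{eq:hlimit}
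 \Gamma(s,t)=h(x)+O(t^{-\alpha})\qquad
 \text{if }t^{1-b/4}\le s\le t\text{ and }|s-xt|\le2.
\end{equation}

Lemma~\ref{lem:dec} with $F=D=Q_{-s}\cap Q_0$ gives
$\Gamma(s,t)=\Gamma(s)\Gamma(t)+O((s/t)^\alpha)$ for $s\le t$. This shows that
$h(x)=c^2+O(x^\alpha)$, and it covers the range $s<t^{1-b/4}$. Together
with~\eqref{eq:hlimit}, applied to two nearby values of $x$, it also gives the
H\"older continuity. The case $s>t$ follows by reflection. \qed

\subsection{Proof of Proposition~\ref{prop:const}}\label{sec:const}

We count the contacts of two long disjoint crossings in two ways: through $G$,
and through conformal restriction. Let $\mathrm B$ be the beta function and put
\[ c_0=\frac1{\mathrm B(5/3,1/3)}=\frac{3\sqrt3}{4\pi}. \]
For Loewner chains we write $g_t$ for the conformal maps and $W_t$ for the
driving function.

\step{Step 1: contacts of a single crossing.} In a lattice quadrilateral, let
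$N$ count the edges in an interval $J$ of the bottom side that are used by the
lowest crossing. Start the exploration path at the lower left corner and stop
it at the right side. By~\eqref{eq:switch}, $\E N$ is the probability that its
last visit to the bottom lies in $J$ and precedes any visit to the top, up to
an error that vanishes with the mesh. By (K2), $\E N$ and the crossing
probability have conformally invariant limits $\bar N$ and $\Pi$.

Map to the half-plane, with left side $[w,0]$ and right side $[z,\infty)$. We
claim that
\begin{equation}\label{eq:density}
 \lim_{w\uparrow0}\lim_{z\to\infty}\bar N/\Pi=c_0\int_J\frac{dy}y .
\end{equation}
By Cardy's formula, $\Pi\sim3(|w|/z)^{1/3}/\mathrm B(\frac13,\frac13)$ as
$z\to\infty$, and the last point $y$ of $[0,z]$ visited by $\SLE_6$ has density
\[ z^{1/3}y^{-2/3}(z-y)^{-2/3}/\mathrm B(\tfrac13,\tfrac13). \]
We condition on $y$, as in~\cite{Dubedat}. By the Markov property, the
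conditioned curve, until it reaches $y$, is $\SLE_6$ weighted by
\[ g_t'(y)(g_t(z)-W_t)^{1/3}(g_t(y)-W_t)^{-2/3}(g_t(z)-g_t(y))^{-2/3}. \]
As $z\to\infty$, this law converges in total variation to that of the chain
with $dW=\sqrt6\,dB+4\,dt/(g_t(y)-W)$, which reaches $y$ in finite time.

For that chain put $x_t=(g_t(y)-W_t)/(g_t(y)-g_t(w))$. Up to a time change,
$x_t$ has generator $3\partial^2-\frac2{x(1-x)}\partial$. It ends at $0$ if $y$
is reached before $w$ is swallowed, and at $1$ otherwise. The first alternative
therefore has probability $f(x_0)$, where
\[ f(x)=c_0\int_x^1u^{2/3}(1-u)^{-2/3}\,du. \]
Thus
\[ \lim_{z\to\infty}\frac{\bar N}\Pi
   =\frac1{3|w|^{1/3}}\int_Jy^{-2/3}f\Big(\frac y{y-w}\Big)\,dy. \]
Since $f(x)\sim3c_0(1-x)^{1/3}$ as $x\uparrow1$, this
proves~\eqref{eq:density}.

\step{Step 2: excursion clouds.} A \emph{cloud} with intensity $\psi(u,v)$ is a
Poisson collection of Brownian excursions in the upper half-plane whose
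endpoints have intensity $\psi(u,v)(u-v)^{-2}\,du\,dv$. Let $K$ be a hull away
from the support of $\psi$. Let $\varphi$ map the component of its complement
next to that support conformally onto the half-plane. We use two facts
from~\cite{LSWr,Werner2}.
\begin{itemize}
\item The cloud avoids $K$ with probability $\exp(-\iint\psi k)$, where
\[ k(u,v)=\frac1{(u-v)^2}
   -\frac{\varphi'(u)\varphi'(v)}{(\varphi(u)-\varphi(v))^2}\ge0. \]
\item For constant intensity $a>0$ on $(-\infty,0)^2$, the right boundary of
the cloud is $\SLE_{8/3}(\rho)$ with force point $0^-$, where $\rho>-2$ and
$a=(\rho+2)(3\rho+10)/32$.
\end{itemize}

Let $L$ be large and $M=L^{1/4}$. Put $I_+=[1,e^L]$ and $J_+=[e^M,e^{L-M}]$,
and let $I_-,J_-$ be their mirror images. For a hull $K$ attached to $I_-$, let
$S$, $\Lambda$ and $S'$ be the integrals of $k$ over $I_+^2$, $J_+\times I_+$
and $J_+^2$. Then $0\le S'\le\Lambda\le S$. Direct integration gives
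\begin{equation}\label{eq:S}
 e^{-S}=\frac{\varphi'(1)\varphi'(e^L)(e^L-1)^2}{(\varphi(e^L)-\varphi(1))^2},
 \qquad
 \Lambda_0+\Lambda=\int_{J_+}d\log
 \frac{\varphi(u)-\varphi(1)}{\varphi(e^L)-\varphi(u)},
\end{equation}
where $\Lambda_0=L-2M+o(1)$ is the last integral for $\varphi(u)=u$.

For $x,y>-1/3$, take independent clouds with intensities
$\frac13+x1_{J_-}(u)$ on $I_-^2$ and $\frac13+y1_{J_+}(u)$ on $I_+^2$. Let
$\Phi(x,y)$ be the probability that they are disjoint. This function is
symmetric, and with $K$ the left cloud,
\begin{equation}\label{eq:Phi}
 \Phi(x,y)=\E\,e^{-S/3-y\Lambda}.
\end{equation}

\step{Step 3: two uniform clouds.} Let $\Psi(z;a,b)$ be the probability that
clouds with constant intensities $a$ on $(-\infty,0)^2$ and $b$ on $[1,z]^2$
are disjoint. Put
\[ U(a)=\tfrac14(\sqrt{1+24a}-1),\qquad\sigma=\sigma(a,b)=\tfrac43U(a)U(b). \]
We claim that, as $z\to\infty$,
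\begin{equation}\label{eq:Psi}
 z^\sigma\Psi(z;a,b)\ \text{converges locally uniformly to a positive
 continuous function.}
\end{equation}
The exponent is that of Lawler, Schramm and Werner~\cite{LSW1}. The change of
measure below follows the method of~\cite{Werner1}.

Run the $\SLE_{8/3}(\rho)$ that bounds the first cloud; here
$\rho+2=\frac83U(a)$. Let $O_t$ be its force point, and put $Y_t=g_t(1)-O_t$
and $\theta_t=(g_t(1)-W_t)/Y_t$. Use $\tau=\log Y_t$ as time. By It\^o's
formula, $\theta$ starts from $1$ and has generator
\[ \mathcal L=\tfrac23\theta(1-\theta)\partial^2
   +\big(1-\theta-\tfrac43U(a)\theta\big)\partial, \]
while $d\log g'(1)=-\frac{1-\theta}\theta\,d\tau$. For $p=U(b)$ we have
$\mathcal L\theta^p=(b\frac{1-\theta}\theta-\sigma)\theta^p$. So
$g'(1)^b\theta^pe^{\sigma\tau}$ is a martingale, being bounded on bounded time
intervals.

Under the law $\P^*$ weighted by this martingale, $\theta$ is a Jacobi
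diffusion with stationary law $\mathrm{Beta}(\frac32+2p,2U(a))$. Its transition
density with respect to that law tends to $1$, uniformly in both arguments and
locally uniformly in $(a,b)$. This follows from the expansion in Jacobi
polynomials~\cite[Section~15.13]{KT}.

The union of the hull and $[0,1]$ has diameter $O(Y)$. Hence
$g(z)-g(1)=z+O(Y)$ and $g'(z)=1+O(Y/z)$ when $Y/z$ is small. By the first
formula in~\eqref{eq:S}, applied to $[1,z]$, and by the Markov property and
scaling,
\[ \Psi=(1+O(e^\tau/z))\,e^{-\sigma\tau}\,
   \E^*\big[\theta_\tau^{-p}\chi(\theta_\tau,ze^{-\tau}+O(1))\big]. \]
Here $\chi(\theta,u)\in(0,1]$ is the probability that the rest of the curve
avoids a cloud of intensity $b$ on an interval that starts at $g(1)$ and has
length $uY$. It decreases in $u$. Fix a large $u$, and choose $\tau$ by
$ze^{-\tau}=u\pm C$ to get an upper and a lower bound. As $z\to\infty$,
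\[ z^\sigma\Psi=(1+O(1/u)+o(1))\,u^\sigma
   \int\theta^{-p}\chi(\theta,u)\,d\mathrm{Beta}(\theta). \]
The integral is positive and finite. Since $u$ is arbitrary,
$\log(z^\sigma\Psi)$ is locally uniformly Cauchy. For fixed $z$, $\Psi$ is
monotone and continuous in each of $a$ and $b$, hence jointly continuous. This
proves~\eqref{eq:Psi}.

\step{Step 4: derivatives of $\Phi$.} We show that at $(0,0)$, as
$L\to\infty$,
\begin{equation}\label{eq:derivs}
 \partial_y\log\Phi=-\tfrac23L+o(L),\qquad
 \partial_x\partial_y\log\Phi=-\tfrac43L+o(L).
\end{equation}

Let $x,y=O(L^{-1/2})$, $a=\frac13+x$ and $b=\frac13+y$. Let $\Phi_0$ be the
probability that clouds with constant intensities $a,b$ on $I_-^2,I_+^2$ are
disjoint. Define $\Phi_1$ in the same way with $J_-^2,J_+^2$. By M\"obius
invariance, $\Phi_0=\Psi(z;a,b)$ with $z=(1+e^L)^2/(4e^L)$, and
\eqref{eq:Psi} gives $\Phi_1\le e^{CM}\Phi_0$.

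We first show that $\Phi(x,y)\sim\Phi_0$, by changing one cloud at a time. Keep
the left cloud $K$ fixed and put
\[ f(t)=\log\E\,e^{-bS+t(S-\Lambda)}. \]
Changing the right cloud replaces $f(0)$ by $f(y)$. The function $f$ is convex
and increasing. Since $b\ge1/4$ and $S'\le\Lambda\le S$,
\[ f(1/4)\le\log\E\,e^{-bS'}\le\log\Phi_1\le f(0)+CM. \]
Therefore $|f(y)-f(0)|\le CM|y|\to0$. The mirror image of this argument then
changes the left cloud. It applies because the new right cloud still has
intensity $b$ on $J_+^2$, and the first change altered the probability only by
a factor $1+o(1)$.

At $(\frac13,\frac13)$ we have $\partial_a\sigma=\partial_b\sigma=\frac23$ and
$\partial_a\partial_b\sigma=\frac43$. So, by~\eqref{eq:Psi},
\[ F_L(x,y):=e^{\frac23(x+y)\sqrt L}\,
   \frac{\Phi(x/\sqrt L,y/\sqrt L)}{\Phi(0,0)}\longrightarrow
   e^{-\mathcal H(x,y)/2} \]
locally uniformly for real $x,y$, where $\mathcal H$ is the Hessian form of
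$\sigma$ at that point.

To differentiate this limit we use Bernstein's argument for separately analytic
functions. By~\eqref{eq:Phi}, for $x\in[-1,1]$ the function $F_L(x,\cdot)$ is
holomorphic in $|y|<3$, with $|F_L(x,y)|\le F_L(x,\operatorname{Re}y)\le C$.
The same holds with $x$ and $y$ interchanged. Hence the coefficients of $F_L$
in products of Chebyshev polynomials of degrees $i,j$ are
$O(2^{-\max(i,j)})$, uniformly in $L$. The derivatives of $F_L$ of each order
are thus uniformly bounded on $[-1,1]^2$, so they converge. This
gives~\eqref{eq:derivs}.

\step{Step 5: contacts of two crossings, by restriction.} Consider percolation
of mesh $\eta$. Let the right crossing connect $[1-\delta',1]$ to
$[e^L-\delta,e^L]$, and let the left crossing connect two intervals placed in
the same way at the ends of $I_-$. Let $\cA$ be the event that both crossings
exist disjointly. Let $N_\pm$ count the edges of $J_\pm$ used by the crossing
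closest to $I_\pm$.

We let $\eta\to0$, then $\delta\to0$ and $\delta'\to0$ on the right, and then
the same on the left. We claim that in this limit
\begin{equation}\label{eq:moments}
\begin{split}
 \E(N_+\mid\cA)&\to c_0\big(\Lambda_0-\partial_y\log\Phi(0,0)\big),\\
 \mathrm{Cov}(N_-,N_+\mid\cA)&\to c_0^2\,\partial_x\partial_y\log\Phi(0,0).
\end{split}
\end{equation}

Let $K$ be the union of the hexagons on and below the lowest left crossing. Let
$\omega$ be either $N_-$ or the indicator that this crossing exists, and let
$\nu_\omega$ be the law of $K$ weighted by $\omega$. The lowest crossing avoids
a connected set $K'$ attached to $I_+$ if and only if some crossing does.
Therefore
\begin{equation}\label{eq:commute}
 \nu_\omega(K\cap K'=\emptyset)
 =\text{the mean of $\omega$ in the domain with $K'$ removed}.
\end{equation}
Taking for $K'$ a thin neighbourhood of $[1-\delta',e^L]$ shows, by (K2), that
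no mass of $\nu_\omega$ approaches this interval as $\eta\to0$. So along a
subsequence $\nu_\omega$ converges weakly in the Carath\'eodory topology. We
keep the same name for the limit.

Given $K$, the right crossing lives in fresh percolation outside $K$. By (K2)
and compactness, its probability and the mean of $N_+$ converge to the
quantities $\Pi$ and $\bar N$ of that domain, uniformly over $K$ at a fixed
positive distance from the interval.

Let $\Pi_\pm$ be the limiting probabilities of the two crossings taken
separately. Divide by $\Pi_+$ and shrink the right intervals. By Cardy's
formula, \eqref{eq:density} and~\eqref{eq:S}, the two quantities tend to
$e^{-S/3}$ and $c_0(\Lambda_0+\Lambda)e^{-S/3}$. The convergence is dominated,
because both quantities are largest when $K$ is empty. Writing
$T_\omega(y)=\int e^{-S/3-y\Lambda}\,d\nu_\omega$, we obtain
\[ \frac{\E(\omega;\cA)}{\Pi_+}\to T_\omega(0),\qquad
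   \frac{\E(\omega N_+;\cA)}{\Pi_+}\to
   c_0\big(\Lambda_0T_\omega(0)-T_\omega'(0)\big). \]

For real $y>-1/3$, the integrand of $T_\omega(y)$ is the probability that an
independent right cloud avoids $K$. Apply~\eqref{eq:commute} with $K'$ equal to
that cloud, divide by $\Pi_-$, and shrink the left intervals. The mirror image
of the preceding calculation shows that $T_\omega(y)/\Pi_-$ tends to
$\Phi(0,y)$ if $\omega$ is the indicator, and to
$c_0(\Lambda_0-\partial_x)\Phi(0,y)$ if $\omega=N_-$. The functions
$T_\omega/\Pi_-$ are bounded and holomorphic in $\operatorname{Re}y>-1/3$, so
their derivatives converge as well.

Thus the means of $1$, $N_+$, $N_-$ and $N_-N_+$ on $\cA$, divided by
$\Pi_-\Pi_+$, tend to the values at $(0,0)$ of
\[ \Phi,\quad c_0(\Lambda_0-\partial_y)\Phi,\quad
   c_0(\Lambda_0-\partial_x)\Phi,\quad
   c_0^2(\Lambda_0-\partial_x)(\Lambda_0-\partial_y)\Phi. \]
This proves~\eqref{eq:moments}.

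\step{Step 6: contacts of two crossings, by decoupling.} Return to lattice
units. Let the target consist of the pairs with one site in each of the two
outer intervals. By planarity, $\cA$ is the source event for the pairs with one
site in each of the two inner intervals.

On $\cA$, an edge of $J_\pm$ for which $Q_v$ occurs is counted in $N_\pm$,
because the crossings are the closest ones to $I_\pm$. The converse holds on
$\Ci(2/\eta,e^M/\eta)$, by Menger's theorem. Indeed, if a deleted site cuts the
edge off from its own outer interval, follow its crossing inwards, then a
surviving half-circuit, and then the other crossing outwards. By FKG, the
failure of these half-circuits causes a relative error $O(e^{-\alpha M})$.

Apply Lemma~\ref{lem:dec} once to replace $\cA$ by $Q_0$, and once more to
replace $\P$ by $\mu$. Given $\cA$, an edge at $t$ is then counted with
probability $G(|t|)(1+O(e^{-\alpha M}))$. Edges at $-s$ and $t$ are both
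counted with probability $G(s,t)(1+O(e^{-\alpha M}))$. These estimates are
uniform in the lengths of the four intervals. By
Proposition~\ref{prop:limit}, the limits in~\eqref{eq:moments} are therefore
$cL+o(L)$ and
\[ \iint_{J_+^2}\big(h(s/t)-c^2\big)\frac{ds\,dt}{st}+o(1)=dL+o(L). \]
Comparison with~\eqref{eq:derivs} gives $c=\frac53c_0$ and
$d=-\frac43c_0^2=-\frac{12}{25}c^2$. \qed

\subsection{Proof of Proposition~\ref{prop:q}}

Write $\mu_m=\mu/m$. For $k_1<\dots<k_j$ with gaps $s_i$, and any choice of
signs, \eqref{eq:prod} gives
\begin{equation}\label{eq:leaders}
 \mu_m\Big(\bigcap_iA_{k_i}^\pm(s)\Big)
 =m^{j-1}G(ms_1,\dots,ms_{j-1})\Big(q(s)^j+O\big((s/\min_is_i)^\alpha\big)\Big)
\end{equation}
when $s\ge1$ and $\min_is_i\ge Cs$. The factor in front is at most
$C/(s_1\cdots s_{j-1})$. For $j=2,3$ it is given by
Proposition~\ref{prop:limit}, uniformly in $m$.

\step{A first bound.} By translation invariance,
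\[ \mu_m(Z\cap[0,t]\ne\emptyset)=q(0)+\dots+q(t). \]
Place this window at the middle of a segment $AB$ of length $Ctm$. By
Lemmas~\ref{lem:dec} and~\ref{lem:bounds}(i) and by~\eqref{eq:BJ}, the sum is
at most $Ct/\log t$. On the other hand, under $\mu_m$ the number of points of
$Z$ in $[0,t]$ has first moment $\asymp t$ and second moment $O(t\log t)$,
by~\eqref{eq:prod} and Lemma~\ref{lem:bounds}(ii). By Cauchy--Schwarz the sum
is at least $t/(C\log t)$. Since $q$ is bounded and decreasing, comparing the
sums up to $t$ and $t^2$ gives
\[ q(t)\asymp1/\log t,\qquad t\ge2. \]

\step{The recursion.} Let $w(t)=q(t-1)-q(t)$. This is the $\mu_m$-measure of
the event that $0$ and $t$ are consecutive points of $Z$. For large $t$ put
$L=\log t$, $\delta=L^{-C_3}$ and $t_i=\lfloor\delta^it\rfloor$. The constant
$C_3$ is so large that every error $\delta^\alpha$ below is $O(L^{-10})$.

By~\eqref{eq:leaders} with windows of length $t_3$, we have
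$w(s)\le CL^{-2}/s$ for $t_2\le s\le t$. Hence
\begin{equation}\label{eq:slow}
 q(s)=q(t)+O(L^{-2}\log L),\qquad t_2\le s\le t.
\end{equation}
Decomposing according to the first point of $Z$ to the right of $0$ gives
\begin{equation}\label{eq:first}
 w(t)=\mu_m\big(A_0^+(t_1)\cap A_t^-(t_1)\big)-\sum_{t_1<k<t-t_1}\mu_m(D_k),
\end{equation}
where $D_k$ is the event that $0$ and $k$ are consecutive and $A_t^-(t_1)$
occurs. We have
\[ D_k\subset D_k':=A_0^+(t_2)\cap A_k^-(t_2)\cap A_t^-(t_2). \]

On $D_k'\setminus D_k$ there is a further point of $Z$ in $(t_2,k-t_2)$ or in
$[t-t_1,t-t_2)$. In the first case the smallest such point $j$ satisfies
$A_j^-(t_2)$. In the second case the largest one satisfies $A_j^+(t_2)$. If
$k\le t-t_1-t_2$, the four points $0,j,k,t$ have gaps at least $t_2$. We
apply~\eqref{eq:leaders} to them with windows of length $t_3$, and sum over $j$
and $k$. The result is $O(L^{-4}(\log L)^2/t)$. The remaining $t_2$ values of
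$k$ contribute $O(\delta/t)$ to $\sum\mu_m(D_k')$. So we may replace $D_k$ by
$D_k'$ in~\eqref{eq:first}, with an error $O(L^{-4}(\log L)^2/t)$.

By Proposition~\ref{prop:limit},
\begin{align*}
 t\sum_{t_1<k<t-t_1}m^2G(mk,m(t-k))
 &=\int_\delta^{1-\delta}h\Big(\frac u{1-u}\Big)\frac{du}{u(1-u)}+O(\delta^\alpha)\\
 &=2c^2\log(1/\delta)+d+O(\delta^\alpha).
\end{align*}
Thus~\eqref{eq:leaders} and~\eqref{eq:first} give
\begin{equation}\label{eq:rec}
 t\,w(t)=c\,q(t_1)^2-\big(2c^2\log(1/\delta)+d\big)q(t_2)^3
 +O(L^{-4}(\log L)^2).
\end{equation}
In particular $t\,w(t)=c\,q(t)^2+O(L^{-3}\log L)$ for all large $t$. Summing
this over $(t_1,t]$ and using~\eqref{eq:slow}, we get
\[ q(t_1)=q(t)+c\,q(t)^2\log(1/\delta)+O(L^{-3}(\log L)^2). \]
When this is inserted in~\eqref{eq:rec}, the terms with $\log(1/\delta)$
cancel, and
\[ t\,w(t)=c\,q(t)^2-d\,q(t)^3+O(L^{-4}(\log L)^2). \]
Dividing by $t\,q(t)q(t-1)$ yields
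\[ \frac1{q(t)}-\frac1{q(t-1)}=\frac{c-d\,q(t)}t
   +O\Big(\frac{(\log\log t)^2}{t(\log t)^2}\Big). \]
The error is summable. A first summation gives $1/q(t)=cL+O(\log L)$, so that
$q(t)=1/(cL)+O(L^{-2}\log L)$. Substituting this and summing again proves the
proposition. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

By monotonicity in $m$, it suffices to treat graph distance and integer $m$.
By~\eqref{eq:BJ}, we may assume that $N=\lfloor n/m\rfloor$ is large. Let
$u(n,m)$ be the probability in the theorem, and put $L=\log N$. In view of
Propositions~\ref{prop:const} and~\ref{prop:q}, it is enough to show that
\begin{equation}\label{eq:goal}
 u(n,m)=q(N)+O(L^{-2}).
\end{equation}

Take $\delta=L^{-C_3}$ as before, and now put
$t_i=\lfloor\delta^{i+1}N\rfloor$. All indices $j,k$ below lie in
$[\delta N,(1-\delta)N]$. Let $Y$ be the number of $k$ for which $A_k^-(t_1)$
occurs. By RSW, $R$ comes within $C\delta n$ of $A$ or $B$ with probability
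$O(\delta^\alpha)$. Away from $A$ and $B$, the sets $H_m(km)$ cover exactly the
sites at distance less than $m$ from $AB$. So, by the Bonferroni inequalities,
\[ u(n,m)=\P(Y\ge1)+O(\delta^\alpha)
   =\E Y-\E\binom Y2+O\Big(\E\binom Y3+\delta^\alpha\Big). \]

Write $p(k)=m\P(Q_{km})$ and $p(j,k)=m^2\P(Q_{jm}\cap Q_{km})$. By
Lemma~\ref{lem:dec}, moving $v$ by at most $m$ changes $\P(Q_v)$ by a factor
$1+O(\delta^\alpha)$ in the range considered. Lemma~\ref{lem:bounds} then gives
$\sum_kp(k)=1+O(\delta^\alpha)$. Hence, by~\eqref{eq:prod},
\[ \E Y=q(t_1)+O(\delta^\alpha). \]

Consider triples of points at mutual distance at least $t_2$ and at distance at
least $\delta N/2$ from both ends, each satisfying $A^+(t_3)$ or $A^-(t_3)$. By
\eqref{eq:prod} and Lemma~\ref{lem:bounds}(ii), their expected number is
$O(L^{-3}(\log L)^3)$. This bounds $\E\binom Y3$.

The same bound lets us shorten the windows from $t_1$ to $t_2$ in
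\[ \E\binom Y2=\sum_{j<k-t_1}\P\big(A_j^-(t_1)\cap A_k^-(t_1)\big). \]
Indeed, if the shorter windows are empty and a longer one is not, its largest
point $i$ satisfies $A_i^+(t_2)$. The points $i,j,k$ form such a triple unless
$k-j<t_1+t_2$, and those pairs contribute $O(\delta^\alpha)$. By
\eqref{eq:prod} and~\eqref{eq:slow},
\[ \E\binom Y2=\big(q(N)^2+O(L^{-3}\log L)\big)\sum_{j<k-t_1}p(j,k)
   +O(L^{-3}(\log L)^3). \]

It remains to evaluate the sum. Put $d_k=\min(k,N-k)$. For $k-j\le d_k/C$,
Lemma~\ref{lem:dec} and Proposition~\ref{prop:limit} give
\[ p(j,k)=p(k)\,\frac c{k-j}
   \Big(1+O\big((k-j)^{-\alpha}+((k-j)/d_k)^\alpha\big)\Big). \]
Since $p(k)\le C(d_k/N)^\alpha/d_k$, these pairs contribute
\[ \sum_kp(k)\big(c\log(d_k/t_1)+O(1)\big)+O(1)=c\log(N/t_1)+O(1). \]
For the other pairs, all three gaps in Lemma~\ref{lem:bounds}(ii) are at least
$\min(s_0,s_2)/C$, and one of them is of order $n$. Summing that bound over the
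dyadic sizes of the other two gaps gives at most
$C\sum_{i\ge0}(i+1)2^{-\alpha i}=O(1)$. Altogether,
\[ u(n,m)=q(t_1)-c\,q(N)^2\log(N/t_1)+O(L^{-2}). \]
By Proposition~\ref{prop:q}, $1/q(N)-1/q(t_1)=c\log(N/t_1)+O(1)$. Hence
$q(t_1)=q(N)+c\,q(N)^2\log(N/t_1)+O(L^{-2})$, which
proves~\eqref{eq:goal}. \qed

\subsection{Proof of Corollary~\ref{cor}}

Only part (ii) needs a proof. Put $\beta=\mu(V_1(0))$. Lemmas~\ref{lem:dec}
and~\ref{lem:bounds} give $\E X_n\to\beta$. For $k\ge2$, write
$\E\binom{X_n}k$ as the sum of $\P(\bigcap_iV_1(v_i))$ over
$v_1<\dots<v_k$.

Call a tuple separated if the numbers $1,s_1,\dots,s_{k-1},\min(s_0,s_k)$
differ pairwise by a factor of at least $\log n$, and the last is the largest.
By Lemma~\ref{lem:bounds}(ii), the other tuples contribute
$O((\log n)^{k-2}\log\log n)$. For a separated tuple, use~\eqref{eq:prod} to
replace each $V_1(v_i)$ by $Q_{v_i}$. Then apply Lemma~\ref{lem:dec}
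repeatedly, each time merging the two closest points. With
Proposition~\ref{prop:limit} this gives
\[ \P\Big(\bigcap_iV_1(v_i)\Big)
   =(1+o(1))\,\beta^k\,\P(Q_{v_1})\prod_{i=1}^{k-1}\frac c{s_i}. \]
Summing, we get $\E\binom{X_n}k\sim\beta^k(c\log n)^{k-1}$. By part (i),
\[ \E(X_n^k\mid X_n\ge1)\sim k!\,(\beta c\log n)^k,\qquad k\ge1. \]
The exponential law is determined by its moments, so (ii) follows. \qed

\end{document}
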